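\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\caM}{\mathcal M}
\newcommand{\caN}{\mathcal N}
\newcommand{\caL}{\mathcal L}
\newcommand{\caP}{\mathcal P}
\newcommand{\caZ}{\mathcal Z}
\newcommand{\caF}{\mathcal F}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Multiple Polylogarithm Variations and Limit Mixed Hodge Structures of Multiple Logarithms}
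\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Zhao showed that the multiple logarithm underlies an explicit good unipotent variation of mixed Hodge-Tate structures. He conjectured that the variations of all multiple polylogarithms can be produced from its limits. We determine the smallest variation of an arbitrary multiple polylogarithm, give a closed formula for its Hodge numbers, and prove that it is a quotient of such a limit. We then determine everything that the limits produce. A good unipotent Hodge-Tate variation on $M_{0,n+3}$ is, up to Tate twist, a quotient of a limit if and only if its limit mixed Hodge structure at one cusp comes from a mixed Tate motive over $\Z$. The same criterion holds for subvariations.

\section{Introduction}

The classical polylogarithm is a period of a variation of mixed Hodge structures (MHS), as Deligne observed (see \cite{BD,Ha}). We study the corresponding variations for the multiple polylogarithms
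$$Li_\bfm(x_1,\dots,x_n)=\sum_{0<k_1<\dots<k_n}\frac{x_1^{k_1}\cdots x_n^{k_n}}{k_1^{m_1}\cdots k_n^{m_n}},\qquad \bfm=(m_1,\dots,m_n),$$
of depth $n$ and weight $K=m_1+\dots+m_n$. Put
$$a_0=0,\qquad a_i=(x_i\cdots x_n)^{-1}\quad(1\le i\le n),\qquad a_{n+1}=1.$$
Then $Li_\bfm$ is a multi-valued function on the space $S_n\cong M_{0,n+3}$ where these points are finite and distinct.

The main theorem of Zhao \cite[Theorem 4.1]{Zh} treats the multiple logarithm $Li_{1,\dots,1}$. It underlies a good unipotent graded-polarizable variation $V_{[n]}$ on $S_n$ whose piece $\gr^W_{-2k}$ consists of $\binom nk$ copies of $\Q(k)$. For general $\bfm$, Zhao asks for a closed formula for these multiplicities \cite[Problem 5.5]{Zh}. He also conjectures that the variation of every multiple polylogarithm can be produced from the limit MHS of a suitable multiple logarithm \cite[Conjecture 1.1]{Zh}.

Variations having $Li_\bfm$ as a period were constructed by Goncharov \cite[\S5]{G1}. Variation matrices for all $\bfm$ are given by Greenberg, Kaufman, Li and Zickert \cite{GKLZ}, and their monodromy is treated in Li's thesis \cite{Li}. So what our first theorem adds is the minimality and the formula.

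\begin{thm}\label{A}
Put $\mu(i,j)=\max(m_i,\dots,m_{j-1})$. The function $Li_\bfm$ underlies a good unipotent graded-polarizable variation $V_\bfm$ on $S_n$ with $\gr^W_{-2k}=\Q(k)^{\oplus c_k}$, where
\begin{equation}\label{ck}
\sum_k c_kt^k=\sum_{d=0}^n\ \sum_{1\le i_1<\dots<i_d<i_{d+1}=n+1}\ \prod_{r=1}^d\big(t+t^2+\dots+t^{\mu(i_r,i_{r+1})}\big).
\end{equation}
Its complex local system is isomorphic to the span of the branches of $Li_\bfm$. If the matrix of any variation contains $Li_\bfm$ in a column of weight $0$ and a row of weight $-2K$, then its $\gr^W_{-2k}$ has rank at least $c_k$ for every $k$.
\end{thm}

The $r$-tuple logarithm is an iterated integral depending on $r+2$ points. Let these points collide, one at a time, with each other and with the $a_i$, and at each step take the limit MHS along the unit tangent vector. We call the resulting variation on $S_n$ a \emph{limit of depth $r$} (Definition \ref{limit}). It has rank $2^r$, so Zhao's conjecture cannot be read as an isomorphism. We prove it in the following form.

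\begin{thm}\label{B}
Let $\bfm$ have depth $n$ and weight $K$.
\begin{enumerate}
\item[(a)] $V_\bfm$ is a subquotient of a limit of depth $K$. No smaller depth is possible, even after a Tate twist.
\item[(b)] $V_\bfm$ is a quotient of a limit of depth $(n+1)(2^K-1)$.
\item[(c)] $V_\bfm$ is a subvariation of some limit if and only if $m_1=\dots=m_{n-1}=1$. In all other cases it is therefore not a direct summand of a limit.
\end{enumerate}
\end{thm}

Part (a) is the easy one. It is close to Goncharov's specialization theorem \cite{G2}, which compares equivalence classes of framed objects. Parts (b) and (c) concern the variations themselves, which those classes do not determine.

Our main result goes beyond the conjecture and characterizes all variations that the limits produce. A \emph{cusp} of $S_n$ is a sequence of collisions that removes $a_1,\dots,a_n$ and leaves only $0$ and $1$.

\begin{thm}\label{C}
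Every good unipotent variation of MHS $V$ on $S_n$ is a quotient of $H\otimes L$ for some constant MHS $H$ and some limit $L$. If $V$ is Hodge-Tate, the following are equivalent.
\begin{enumerate}
\item[(1)] A Tate twist of $V$ is a quotient of a limit.
\item[(2)] A Tate twist of $V$ is a subvariation of a limit.
\item[(3)] A Tate twist of $V$ is a subquotient of a limit.
\item[(4)] At every cusp, the limit MHS of $V$ is the Hodge realization of a mixed Tate motive over $\Z$.
\item[(5)] The same holds at one cusp.
\end{enumerate}
\end{thm}

The closest earlier result is Brown's theorem \cite{Br1} that multiple polylogarithms and logarithms generate the algebra of iterated integrals on $M_{0,n+3}$. The fibration argument in Proposition \ref{locsys} follows his. To express (4) and (5) in terms of motives we use \cite{Br2,DG}.

Sections 2 and 3 set up the variations and prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Sections 4 and 5. All Hodge structures have rational coefficients.

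\section{Multiple polylogarithms}

We shall often adjoin further variable points to $a_0,\dots,a_{n+1}$. The space on which all the points are distinct is then again some $S_r$. For two of the points put $\omega(c,d)=d\log(c-d)$, with $\omega(c,c)=0$, and write $\omega_{ij}=\omega(a_i,a_j)$. We have $\omega_{0,n+1}=0$. The other $\omega_{ij}$ with $i<j$ form a basis of the logarithmic $1$-forms on $S_n$, and of $H^1(S_n,\C)$.

A \emph{word} is a finite sequence of our points. A \emph{subword} is obtained by deleting letters, and an \emph{embedding} of $u$ in $w$ is a choice of positions in $w$ that spell $u$. For a word $u=c_1\cdots c_l$ and a path $\gamma$ from $c_0$ to $c_{l+1}$, put
$$I_\gamma(c_0;u;c_{l+1})=\int_\gamma\frac{dt}{t-c_1}\cdots\frac{dt}{t-c_l},$$
where the first form is integrated nearest to $c_0$. By \cite[Theorem 2.1]{G1},
\begin{equation}\label{DE}
dI(c_0;u;c_{l+1})=\sum_{j=1}^l I(c_0;c_1\cdots\widehat{c_j}\cdots c_l;c_{l+1})\big(\omega(c_j,c_{j+1})-\omega(c_{j-1},c_j)\big).
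\end{equation}

\begin{defn}
An \emph{$\bfm$-word} is a word
\begin{equation}\label{word}
u=a_{i_1}0^{p_1-1}\cdots a_{i_d}0^{p_d-1}
\end{equation}
with $d\ge0$, $1\le i_1<\dots<i_d<i_{d+1}=n+1$ and $1\le p_r\le\mu(i_r,i_{r+1})$.
\end{defn}

There are $c_k$ such words of length $k$, with $c_k$ as in \eqref{ck}. Each is a subword of the longest one,
$$w_\bfm=a_10^{m_1-1}\cdots a_n0^{m_n-1}.$$
For $|x_i|<1$ and the straight path, \cite[Theorem 2.2]{G1} gives
\begin{equation}\label{Li}
I(0;u;1)=(-1)^dLi_{p_1,\dots,p_d}(a_{i_2}/a_{i_1},\dots,a_{i_{d+1}}/a_{i_d}).
\end{equation}

For a set $C$ of points, let $T_k(C)$ be the free associative $\Q$-algebra on generators $e_c$ $(c\in C)$ of degree one, modulo degrees above $k$. Write $e_u=e_{c_1}\cdots e_{c_l}$, and let $u^*$ be the coefficient of $e_u$. For a path $\gamma$ from $p$ to $q$ in $\C\setminus C$ put
$$Z(\gamma)=\sum_u I_\gamma(p;u;q)\,e_u\in T_k(C)\otimes\C .$$
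Then $Z(\gamma\gamma')=Z(\gamma)Z(\gamma')$, where $\gamma$ is traversed first.

\section{Multiple polylogarithm variations of MHS}

\subsection{Variations and their limits: a review}

We use the notion of a good unipotent variation from \cite{HZ} (see also \cite[\S3.1]{Zh}).

\begin{defn}
Let $E=\bigoplus E_k$ be a finite-dimensional graded $\Q$-vector space. A \emph{variation matrix} on $S_n$ is a multi-valued holomorphic function $\caM$ with values in $\mathrm{GL}(E_\C)$ such that
\begin{enumerate}
\item[(i)] $\caM v\equiv(2\pi i)^kv$ modulo $E_{>k}\otimes\C$ for $v\in E_k$;
\item[(ii)] $d\caM=\bom\caM$, where $\bom=\sum N_{ij}\omega_{ij}$, the sum runs over the above basis, and the \emph{residues} $N_{ij}$ are constant operators of degree one;
\item[(iii)] the $\Q$-space $\caM E$ is the same for all branches of $\caM$.
\end{enumerate}
The elements of $\caM E$ are called \emph{rational sections}.
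\end{defn}

\begin{lem}\label{good}
With the filtrations $W_{-2k}=W_{-2k+1}=\caM E_{\ge k}$ and $\caF^{-k}=E_{\le k}\otimes\mathcal O$, the local system $\caM E$ is a good unipotent graded-polarizable variation with $\gr^W_{-2k}=E_k\otimes\Q(k)$. Every good unipotent Hodge-Tate variation on $S_n$ arises in this way.
\end{lem}

\begin{proof}
By (i) the graded pieces are the stated constant variations, and these are polarizable. Griffiths transversality follows from (ii). On a normal crossing compactification, $\bom$ has logarithmic poles with nilpotent residues. Hence $E\otimes\mathcal O$ is Deligne's canonical extension \cite{De}, and both filtrations extend to it as constant subbundles. The logarithm of a local monodromy maps $W_j$ into $W_{j-2}$, so its relative weight filtration exists and equals $W_\bullet$.

Conversely, take a good unipotent Hodge-Tate variation. On its canonical extension, $\caF^{-k}\cap W_{-2k}$ maps isomorphically onto the trivial bundle $\gr^W_{-2k}$. This gives a graded trivialization. The connection preserves $W_\bullet$, is trivial on $\gr^W$ and satisfies transversality, so its matrix has degree one. Its entries are logarithmic forms, which gives (ii). A rational flat frame adapted to $W_\bullet$ gives $\caM$.
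\end{proof}

From now on ``variation'' refers to these objects unless we say otherwise. A morphism preserves $\caF^{-k}\cap W_{-2k}$ and is constant on $\gr^W$. So the morphisms are exactly the constant degree-preserving linear maps that send rational sections to rational sections. They commute with the residues. A graded subspace $J\subset E$ with $\caM J\subset J_\C$ defines a subvariation and a quotient. The Tate twist $V(j)$ raises all degrees by $j$ and multiplies $\caM$ by $(2\pi i)^j$.

For $f=\sum_jf_j\log^j\epsilon$ with each $f_j$ holomorphic at $\epsilon=0$, put $\Reg f=f_0|_{\epsilon=0}$. This is a ring homomorphism. Let $b$ be a variable point, let $c$ be another point, and write $b=c+\epsilon$. The residue $N$ along $\epsilon=0$ is nilpotent, so
$$\caM=G\,\epsilon^N\Reg\caM$$
with $G$ holomorphic and equal to $1$ at $\epsilon=0$. The matrix $\Reg\caM$ is a variation matrix in the remaining points, and its connection is obtained by replacing $b$ by $c$ in the forms $\omega(\cdot,\cdot)$. Condition (iii) holds because loops in the remaining points lift with $\epsilon$ small and constant.

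This is the variation of limit MHS along $b=c$ in the direction $\partial/\partial b$, constructed as in \cite[\S4]{Zh}. We call the operation the \emph{collision} $b\to c$. It is an exact tensor functor, and it does not alter a variation that is independent of $b$. Reversing the tangent vector multiplies the rational sections by $\exp(\pm\pi iN)$. This does not change the space they form, because $2\pi iN$ is the logarithm of the local monodromy.

\subsection{The variation matrix}

We first recall the variation on the torsor of paths \cite{G1,DG}. Let $p,q\notin C$. Choose a path $\delta$ from $p$ to $q$, and paths $\delta_c$ from $p$ to each $c\in C$. Let $\gamma_c$ be the loop that follows $\delta_c$, turns once positively around $c$ and returns. Then
$$Z(\gamma_c)=\exp X_c,\qquad X_c=2\pi i\,Z(\delta_c)\,e_c\,Z(\delta_c)^{-1},$$
where $Z(\delta_c)$ is regularized at $c$. Define
\begin{equation}\label{M}
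\caM(e_{c_1}\cdots e_{c_l})=X_{c_1}\cdots X_{c_l}\,Z(\delta).
\end{equation}

This operator satisfies (i), and its columns lie in the $\Q$-span of the $Z(\gamma)$, where $\gamma$ runs over the paths from $p$ to $q$. If the $\gamma_c$ generate the fundamental group, the columns span that space. By counting dimensions, they then span it for every choice of paths. Hence (iii) holds, and (ii) follows from \eqref{DE}.

We denote this variation by $\Pi_k(C;p,q)$. If $p$ or $q$ lies in $C$, we define it by starting from variable endpoints and colliding them with $p$ and $q$. Formula \eqref{M} still holds, and for $p\in C$ we can take $X_p=2\pi i\,e_p$.

\medskip
\emph{Multiple logarithms.} Take $C=\{b_1,\dots,b_r\}$, $p=b_0$, $q=b_{r+1}$ and $k=r$, and write $f_j=e_{b_j}$. The operator \eqref{M} only inserts letters. It therefore passes to the quotient algebra $A_r$ defined by $f_if_j=0$ for $i\ge j$. This algebra has a basis of increasing monomials $f_I$, $I\subset\{1,\dots,r\}$. The $(I,J)$ entry of $\caM$ vanishes unless $J\subset I$. In that case it is
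\begin{equation}\label{entry}
(2\pi i)^{|J|}\prod I\big(b_j;\,(b_h)_{h\in I,\ j<h<j'};\,b_{j'}\big).
\end{equation}
Here $j<j'$ run over the consecutive elements of $J\cup\{0,r+1\}$. The path is $\delta_{b_j}^{-1}\delta_{b_{j'}}$, with $\delta_{b_0}$ constant and $\delta_{b_{r+1}}=\delta$. Up to the change of basis $f_I\mapsto(-1)^{|I|}f_I$, this is Zhao's matrix for $V_{[r]}$ at the points $(b_j-b_0)/(b_{r+1}-b_0)$. We write $V(b_0,\dots,b_{r+1})$ for this variation.

\medskip
\emph{Multiple polylogarithms.} Take $\Pi_K(\{a_0,\dots,a_n\};0,1)$ with $X_0=2\pi i\,e_0$.

\begin{lem}\label{stable}
The span $J_\bfm$ of the $e_u$ for which $u$ is not an $\bfm$-word satisfies $\caM J_\bfm\subset J_\bfm\otimes\C$.
\end{lem}

\begin{proof}
Since $X_0=2\pi i\,e_0$, every word in $\caM e_u$ comes from $u$ by inserting letters next to nonzero letters or at the end. If $u$ begins with $0$, or if its nonzero letters do not have strictly increasing indices, the new word has the same defect.

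Otherwise $u$ has a run of at least $\mu(i,j)$ zeros between $a_i$ and $a_j$, where $j=n+1$ stands for the end of the word. The insertions do not split this run. If the new word has increasing indices, the run is part of a run between $a_{i'}$ and $a_{j'}$ with $i\le i'<j'\le j$. Since $\mu(i',j')\le\mu(i,j)$, it is still too long.
\end{proof}

\begin{defn}
$V_\bfm$ is the quotient of $\Pi_K(\{a_0,\dots,a_n\};0,1)$ by $J_\bfm$.
\end{defn}

The underlying space $E_\bfm$ has the $\bfm$-words as a basis. The variation matrix is \eqref{M}, its first column is \eqref{Li}, and its connection is given by \eqref{DE}.

\subsection{Monodromy and minimality}

Let $\caN$ be the graded algebra of operators on $E_\bfm$ generated by the residues.

\begin{lem}\label{cyclic}
We have $\caN\cdot1=E_\bfm$ and $w_\bfm^*\,\caN=E_\bfm^*$.
\end{lem}

\begin{proof}
Let $u$ be an $\bfm$-word, and put $0$ before it and $1$ after it. By \eqref{DE}, the row $u$ of $\bom$ has two kinds of entries:
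\begin{itemize}
\item deleting a letter $a_i$ with neighbours $c,c'$ gives $\omega(a_i,c')-\omega(c,a_i)$;
\item deleting one zero from the run between $a_i$ and $a_j$ gives $\omega_{0j}-\omega_{0i}$.
\end{itemize}
So $N_{i,n+1}$ is right multiplication by $e_{a_i}$ for $1\le i\le n$. Since $\omega_{0,n+1}=0$, the sum of all the residues is right multiplication by $-e_0$. This proves the first equality.

Now list, from left to right, the unordered pairs of unequal neighbours in $0u1$. A pair is repeated only at a letter $a_i$ lying between two zeros, where the entry is $0$. Drop these repetitions. The remaining entries of the row are the successive differences of the forms of the listed pairs. The pairs are distinct, so these differences are linearly independent. Hence, if $u^*\in w_\bfm^*\caN$, the same holds after deleting from $u$ either a zero or a letter $a_i$ that has a nonzero neighbour.

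Such deletions lead from $w_\bfm$ to any $\bfm$-word \eqref{word}. Choose $j_r\in[i_r,i_{r+1})$ with $m_{j_r}=\mu(i_r,i_{r+1})$. First delete all zeros except $p_r-1$ of those following each $a_{j_r}$. Then delete the unwanted letters $a_i$. Those with $i_r<i\le j_r$ always have a nonzero left neighbour, and the others always have a nonzero right neighbour.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion follows from Lemmas \ref{good} and \ref{stable} and from \eqref{Li}.

Consider a flat section of any variation, with values in degrees $\ge k$. Its component $v$ of degree $k$ is constant. Continuation along a loop $g$ changes the section by a flat section in degrees $\ge k+1$, whose component of degree $k+1$ is $(\int_g\bom)v$. The operators $\int_g\bom$ span the same complex space as the residues.

Let $\fa$ be the augmentation ideal of $\C\pi_1(S_n)$, and let $s$ be the first column of $V_\bfm$. By Lemma \ref{cyclic}, the degree $k$ components of $\fa^ks$ fill $E_{\bfm,k}\otimes\C$ for every $k$. So the branches of $s$ span all flat sections. If $s'\neq0$ is flat and its lowest component has degree $k$, the lemma also gives $\alpha\in\fa^{K-k}$ with $\alpha\, w_\bfm^*(s')\ne0$. Thus $w^*_\bfm$ identifies the flat sections with the span of the branches of $w_\bfm^*(s)=\pm Li_\bfm$.

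For the same two reasons, the pairing
$$\fa^{K-k}\times\fa^k\longrightarrow\C,\qquad(\alpha,\beta)\longmapsto\alpha\beta\, Li_\bfm$$
has rank $c_k$. It depends only on the function $Li_\bfm$. If $Li_\bfm=\lambda\caM'v$ for a variation matrix $\caM'$ on $E'$, with $v\in E'_0$ and $\lambda\in (E'_K)^*$, then the pairing factors through $E'_k\otimes\C$. Hence $\dim E'_k\ge c_k$.
\end{proof}

\begin{eg}
For $Li_{r,s}$, let $d_k$ be the coefficient of $t^k$ in $(1+\dots+t^r)(1+\dots+t^s)$. Then \eqref{ck} gives $c_k=d_k+1$ for $r<k\le s$, and $c_k=d_k$ otherwise. We recover Zhao's numbers $1,2,2,1$ for $Li_{2,1}$ and $1,2,3,1$ for $Li_{1,2}$. The general depth two formula in \cite[Theorem 5.4]{Zh} needs to be corrected accordingly. For $Li_{1,3}$ it gives $c_2=2$, whereas the minimum is $3$.
\end{eg}

\section{Limit MHS of multiple logarithms}

\begin{defn}\label{limit}
Regard $V(b_0,\dots,b_{r+1})$ as a variation in the distinct points $a_0,\dots,a_{n+1},b_0,\dots,b_{r+1}$. A \emph{limit of depth $r$} is a variation on $S_n$ obtained from it by a sequence of collisions that removes all the $b_j$.
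\end{defn}

Each $b_j$ ends up at some $a_i$. So a limit determines endpoints $p,q$ and a word $w=w_1\cdots w_r$. In $A_r$ we put $F_c=\sum_{w_j=c}f_j$. Conversely, given $p,w,q$, let $L(p;w;q)$ be the limit defined by the collisions
$$b_r\to w_r,\ \dots,\ b_1\to w_1,\quad b_0\to p,\quad b_{r+1}\to q,$$
in this order.

\subsection{Subquotients}

\begin{lem}\label{maps}
Let $C\subset\{a_0,\dots,a_{n+1}\}$ and let $w$ be a word in $C$ of length $r$.
\begin{enumerate}
\item[(1)] If $r\le k$, the algebra map $\pi_w:e_c\mapsto F_c$ is a morphism $\Pi_k(C;p,q)\to L(p;w;q)$. Its kernel is spanned by the $e_u$ for which $u$ is not a subword of $w$.
\item[(2)] Let $\iota$ be an embedding of $u$ in $w$. The algebra map $\iota^*$ that sends $f_{\iota(j)}$ to $f_j$ and the other generators to $0$ is a morphism $L(p;w;q)\to L(p;u;q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\gamma$ be a path from $b_0$ to $b_{r+1}$ in $\C\setminus C$. When each $b_j$ is close to $w_j$, the path defines a rational section of $V(b_0,\dots,b_{r+1})$. This section is holomorphic at $(b_1,\dots,b_r)=(w_1,\dots,w_r)$, with value $\pi_wZ(\gamma)$. So $\pi_w$ is a morphism after the first $r$ collisions. Now collide the endpoints. The kernel is as stated because $\pi_w(e_u)$ is the sum of the $f_I$ over the embeddings of $u$.

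(2) Before any collision, $\iota^*$ sends $Z(\gamma)$ to the series of the same path with some punctures filled in. So it is a morphism. The collisions of the forgotten points do not affect the target, and the others occur in the order that defines $L(p;u;q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Every $\bfm$-word is a subword of $w_\bfm$, so $\ker\pi_{w_\bfm}\subset J_\bfm$. Hence $V_\bfm$ is a quotient of the image of $\pi_{w_\bfm}$ in $L(0;w_\bfm;1)$. The weights of a limit of depth $r$ lie in $[-2r,0]$, and $V_\bfm$ has both weights $0$ and $-2K$. So $r\ge K$ is necessary.
\end{proof}

\subsection{Quotients}

To obtain a morphism in the opposite direction we average the maps $\iota^*$. The weights must be compatible with the deletion of any letter. The next lemma provides such weights, some of which are negative.

\begin{lem}\label{weights}
Let $k\ge0$. There are integers $\sigma(t_1,\dots,t_l)$, defined for $0\le l\le k$ and $0<t_1<\dots<t_l<2^k$, such that $\sigma(\emptyset)=1$ and, for every $j$,
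\begin{equation}\label{marg}
\sum_{t_j}\sigma(t_1,\dots,t_l)=\sigma(t_1,\dots,\widehat{t_j},\dots,t_l).
\end{equation}
\end{lem}

\begin{proof}
We construct homogeneous polynomials $P_l\in\Z[y_0,\dots,y_l]$ of degree $2^k$, for $0\le l\le k$, such that $P_0=y_0^{2^k}$, each $P_l$ is divisible by $y_0\cdots y_l$, and
\begin{equation}\label{face}
P_l\big|_{y_j=y_{j-1}}=P_{l-1}(y_0,\dots,\widehat{y_j},\dots,y_l)\qquad(1\le j\le l).
\end{equation}
We then let $\sigma(t_1,\dots,t_l)$ be the coefficient of $y_0^{t_1}y_1^{t_2-t_1}\cdots y_l^{2^k-t_l}$ in $P_l$. By divisibility all monomials of $P_l$ have this form, so \eqref{face} gives \eqref{marg}.

The case $k=0$ is trivial. Given the polynomials for $k-1$, take their squares as $P_0,\dots,P_{k-1}$. Then $P_{k-1}$ is divisible by the square of each variable. So
$$R_j=P_{k-1}(y_0,\dots,\widehat{y_j},\dots,y_k)/(y_0\cdots y_k)$$
restricts to a polynomial on the hyperplane $H_j=\{y_j=y_{j-1}\}$. On $H_i\cap H_j$ with $i\neq j$, both numerators restrict to $P_{k-2}$, so $R_i=R_j$ there.

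In the coordinates $y_0$ and $z_j=y_j-y_{j-1}$, the $H_j$ are coordinate hyperplanes. Define $R$ by giving each monomial that omits some $z_j$ its coefficient in $R_j$, and all other monomials the coefficient $0$. By the agreement just shown, the choice of $j$ does not matter. Then $R|_{H_j}=R_j$, and $P_k=y_0\cdots y_kR$ has the required properties.
\end{proof}

\begin{eg}
For $k=2$ we get $P_1=y_0^2y_1^2$ and $P_2=y_0y_1y_2(y_0-y_1+y_2)$. Thus $\sigma(2)=\sigma(1,2)=\sigma(2,3)=1$, $\sigma(1,3)=-1$ and $\sigma(1)=\sigma(3)=0$.
\end{eg}

\begin{prop}\label{quot}
$\Pi_k(C;p,q)$ is a quotient of a limit of depth $|C|(2^k-1)$.
\end{prop}

\begin{proof}
Let $w$ consist of $2^k-1$ blocks, each listing the elements of $C$ once. Let $u$ be a word of length $l\le k$. For $t=(t_1<\dots<t_l)$, let $\iota_{u,t}$ be the embedding that puts the $j$-th letter of $u$ in block $t_j$. By Lemma \ref{maps}(2),
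$$\phi_u=\sum_t\sigma(t)\,\iota_{u,t}^*:\ L(p;w;q)\longrightarrow L(p;u;q)$$
is a morphism. Define a graded linear map $\phi:A_{|w|}\to T_k(C)$ by
$$u^*\phi=\sum_t\sigma(t)\,f^*_{\iota_{u,t}(\{1,\dots,l\})},$$
where $f_I^*$ denotes the coefficient of $f_I$. For $J\subset\{1,\dots,l\}$ let $u_J$ be the corresponding subword. Summing over the $t_j$ with $j\notin J$ by \eqref{marg}, we find
$$f_J^*\phi_u=\sum_t\sigma(t)f^*_{\iota_{u,t}(J)}=u_J^*\phi=f_J^*\pi_u\phi .$$
So $\pi_u\phi=\phi_u$ for all $u$.

By Lemma \ref{maps}(1), the $\pi_u$ together embed $\Pi_k(C;p,q)$ as a subvariation of $\bigoplus_uL(p;u;q)$. Hence $\phi$ is a morphism. It is onto, because $\sum_t\sigma(t)=1$ gives $\phi(F_{c_1}\cdots F_{c_l})=e_{c_1}\cdots e_{c_l}$.
\end{proof}

Since $V_\bfm$ is a quotient of $\Pi_K(\{a_0,\dots,a_n\};0,1)$, this proves Theorem \ref{B}(b).

\subsection{Subvariations}

By \eqref{DE}, the connection of a limit depends only on $(p;w;q)$. To describe $N_{ij}$, put $\eta_{a_i}=F_{a_j}$, $\eta_{a_j}=F_{a_i}$, and $\eta_c=0$ for the other points. Then
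\begin{equation}\label{res}
N_{ij}(y)=D(y)+y\,\eta_q-\eta_p\,y,
\end{equation}
where $D$ is the derivation $f_h\mapsto[\eta_{w_h},f_h]$. The same formula with $e_c$ in place of $F_c$ induces the residues of $V_\bfm$.

\begin{proof}[Proof of Theorem \ref{B}(c)]
Suppose $m_1=\dots=m_{n-1}=1$. The subwords of $w_\bfm$ are then the $\bfm$-words and the words $0^k$ with $0<k<m_n$. They index a basis of the image of $\pi_{w_\bfm}$. The matrix $\caM$ only inserts letters, and the regularized integral $I(0;0^k;1)$ along the straight path is $0$. So the $\bfm$-words span a subvariation of this image, which maps isomorphically onto $V_\bfm$.

Conversely, suppose that $V_\bfm$ embeds in a limit with data $(p;w;q)$. We may assume that $1$ maps to $1$. The entries of $\bom\cdot1$ then span the same space of forms in both variations. In $V_\bfm$ they are $\omega_{i,n+1}-\omega_{0i}$ for $1\le i\le n$. In the limit they are $\omega(c,q)-\omega(p,c)$ for the letters $c$ of $w$. A nonzero form of the second kind involves at most two basis elements, so it must equal some $\pm(\omega_{i,n+1}-\omega_{0i})$. Hence $\{p,q\}=\{0,1\}$, and each of $a_1,\dots,a_n$ occurs in $w$.

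Reversing $(p;w;q)$ changes the connection only by the signs $(-1)^{|I|}$ in the basis. So we may take $p=0$ and $q=1$. For $1\le i\le n$ we have $N_{i,n+1}^2\cdot1=0$ in $V_\bfm$. In the limit, \eqref{res} gives
$$N_{i,n+1}^2\cdot1=F_{a_i}^2+F_{a_{n+1}}F_{a_i}-F_{a_i}F_{a_{n+1}}.$$
The three terms involve different monomials, so each vanishes. Thus $a_i$ occurs exactly once in $w$, and $a_{n+1}$ does not occur.

Let $z$ be the number of zeros in $w$. By (a), $n+z\ge K$. If $z'$ of the zeros precede $a_n$, then \eqref{res} gives
$$N_{0n}^{z+1}\cdot1=-\ad(F_0)^zF_{a_n}=\pm\binom z{z'}F_0^{z'}F_{a_n}F_0^{z-z'}\neq0 .$$
In $V_\bfm$ the same vector is $\pm e_{a_n}e_0^z$, which vanishes unless $z<m_n$. Therefore $K-n\le m_n-1$, that is, $m_1=\dots=m_{n-1}=1$.
\end{proof}

\section{Variations produced by limit MHS}

\subsection{Tensor operations}

\begin{lem}\label{tensor}
If $L$ and $L'$ are limits, then $L\otimes L'(2)$ is a subvariation of a limit and a quotient of a limit.
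\end{lem}

\begin{proof}
Fix $1\le j\le r$ and put
$$Y=V(b_0,\dots,b_j)\otimes V(b_j,\dots,b_{r+1})(1).$$
By \eqref{entry}, the monomials containing $f_j$ span a subvariation of $V(b_0,\dots,b_{r+1})$ isomorphic to $Y$.

To obtain $Y$ as a quotient, insert a new point $\tilde b_j$, with generator $\tilde f_j$, directly after $b_j$. Perform the collision $\tilde b_j\to b_j$. Consider the map
$$f_If_jf_{I'}\mapsto f_I\otimes f_{I'},\qquad f_I\tilde f_jf_{I'}\mapsto-f_I\otimes f_{I'}$$
on the monomials containing exactly one of $f_j,\tilde f_j$, extended by zero on the others. Take a small disc around the two points. Choose the paths to these two points to agree outside the disc, and all the other paths to avoid it.

Each row of \eqref{entry} used by the map involves only one of the two points, so its entries are holomorphic at $\tilde b_j=b_j$. A column containing neither point is sent to $0$, because its two contributions cancel. A column containing both is also sent to $0$. A column containing exactly one is sent to $\pm$ the corresponding column of $Y$. So the map is a surjective morphism.

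Now let $L$ and $L'$ come from $V(b_0,\dots,b_{r+1})$ and $V(b'_0,\dots,b'_{s+1})$. Apply either construction to $V(b_0,\dots,b_{r+1},b'_0,\dots,b'_{s+1})$ at both $b_{r+1}$ and $b_0'$. The middle factor is $V(b_{r+1},b'_0)=\Q(0)$. Then perform the collisions that define $L$ and $L'$.
\end{proof}

The use of exterior powers in the next proof is a classical device from the theory of observable subgroups (cf.\ \cite{BHM}).

\begin{prop}\label{tannaka}
The Tate twists of quotients of limits and the Tate twists of subvariations of limits form the same class $\caL_n$. It is closed under direct sums, tensor products, duals and subquotients.
\end{prop}

\begin{proof}
Let $\caL$ be either of the two classes. It is closed under twists and direct summands. By Lemma \ref{tensor} it is closed under tensor products.

The limit $L(0;0;1)$ is $\Q(0)\oplus\Q(1)$. Taking summands of its tensor powers shows that $\Q(i)\oplus\Q(j)\in\caL$ for all $i,j$. A limit of depth $r$ has the quotient $\Q(0)$ and the subvariation $\Q(r)$. So, for limits $L,L'$ of depths $r,r'$, the sum $L(i)\oplus L'(j)$ is a quotient of $L\otimes L'\otimes(\Q(i)\oplus\Q(j))$ and a subvariation of $L\otimes L'\otimes(\Q(i-r')\oplus\Q(j-r))$. Hence $\caL$ is closed under direct sums.

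If $V\in\caL$ has rank $d\geq 1$, then $\bigwedge^dV=\Q(j)$ for some $j$. So $V^\vee\cong(\bigwedge^{d-1}V)(-j)$ is a twist of a summand of $V^{\otimes(d-1)}$, and $V^\vee\in\caL$. Duality exchanges subvariations and quotients, and $\caL$ is closed under one of these by definition. It is therefore closed under both. Each class now contains the other.
\end{proof}

By Proposition \ref{quot}, every $\Pi_k(C;p,q)$ on $S_n$ lies in $\caL_n$.

\begin{prop}\label{locsys}
Every unipotent $\Q$-local system on $S_n$ is a quotient of the local system of a limit.
\end{prop}

\begin{proof}
The preceding proof also applies to the quotients of the local systems of limits. They are closed under sums, tensor products, duals and subquotients. So they are the representations of a quotient of the unipotent completion $U_n$ of $\pi_1(S_n)$. It suffices to show that $U_n$ acts faithfully on the family of all $\Pi_k(C;p,q)$.

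We use induction on $n$, the case $n=0$ being trivial. Forgetting $a_1$ is a fibration $S_n\to S_{n-1}$ with fibre $B=\C\setminus C$, where $C=\{a_0,a_2,\dots,a_{n+1}\}$. Unipotent completion is right exact, so $U(B)\to U_n\to U_{n-1}\to1$ is exact. By induction, an element acting trivially on the family comes from $U(B)$. The restriction of $\Pi_k(C;a_0,a_1)$ to $B$ is the regular representation of $\pi_1(B)$ modulo the $(k+1)$-st power of the augmentation ideal. These representations are jointly faithful for $U(B)$.
\end{proof}

\subsection{Limit MHS at the cusps}

By the category \emph{generated} by some objects we mean their closure under sums, tensor products, duals and subquotients. Let $\caZ$ be the category of MHS generated by the $\Pi_k(\{0,1\};0,1)$, $k\ge0$. We use two published results.
\begin{itemize}
\item These path torsors are Hodge realizations of mixed Tate motives over $\Z$. The Hodge realization of such motives is fully faithful, and its essential image is closed under subobjects (Deligne and Goncharov \cite{DG}).
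\item The motivic path torsors generate all mixed Tate motives over $\Z$ (Brown \cite{Br2}).
\end{itemize}
Thus $\caZ$ consists exactly of the Hodge realizations of mixed Tate motives over $\Z$. It contains the truncated path torsors of $\mathbb P^1\setminus\{0,1,\infty\}$ between any two of the tangent vectors $\pm1$ at $0,1,\infty$. This follows by permuting $0,1,\infty$, reversing tangent vectors and composing paths.

\begin{lem}\label{cusp}
The limit MHS of an object of $\caL_n$ at any cusp lies in $\caZ$.
\end{lem}

\begin{proof}
On $S_r$, let $C$ be the set of all $r+2$ points. Let $\caP_r$ be the category generated by the $\Pi_k(C;p,q)$ with $p,q\in C$. Filling in punctures gives quotients, so $\caP_r$ contains $\caZ$ and all multiple logarithm variations in these points. Also $\caP_0=\caZ$. It therefore suffices to show that a collision $b\to c$ sends each $\Pi_k(C;p,q)$ into $\caP_{r-1}$.

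Write $b=c+\xi\eta$ with $\xi,\eta$ small, and introduce the point $o=c+\xi$. All differences of the points are monomials in $\xi,\eta$ times units. So for a path between any two of the points, $Z$ is a polynomial in $\log\xi$ and $\log\eta$ with holomorphic coefficients. Its constant term at $\xi=\eta=0$ can be computed by applying $\Reg$ to the two variables in either order. For a path with endpoints in $C$, this constant term is $\Reg$ with respect to $\epsilon=\xi\eta$.

Every path from $p$ to $q$ is homotopic to a product of \emph{outer} paths, lying in $|t-c|\ge|\xi|$, and \emph{inner} paths, lying in $|t-c|\le|\xi|$, joined at $o$.

For an outer path, $Z$ is holomorphic at $\eta=0$. Setting $\eta=0$ and then regularizing in $\xi$ gives $\alpha(Z(\gamma'))$. Here $\gamma'$ is a path for the punctures $C\setminus\{b\}$, with $o$ replaced by the unit tangent vector at $c$. The algebra map $\alpha$ sends $e_c$ to $e_b+e_c$ and fixes the other generators.

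For an inner path, substitute $t=c+\xi\eta s$ and let $\xi\to0$ first. The forms $dt/(t-c')$ with $c'\ne b,c$ tend to $0$. An endpoint at $b$ or $c$ contributes a factor $(\xi\eta)^{\pm e_b}$ or $(\xi\eta)^{\pm e_c}$, whose constant term is $1$. The point $o$ is $s=1/\eta$, and it becomes the unit tangent vector at $\infty$. So the constant term is $\beta(Z(\gamma''))$, where $\gamma''$ is a path in $\mathbb P^1\setminus\{0,1,\infty\}$ and the algebra map $\beta$ sends $e_0,e_1$ to $e_c,e_b$.

Thus each $\Reg Z(\gamma)$ is a product of factors $\alpha(Z(\gamma'))$ and $\beta(Z(\gamma''))$. Conversely, once the types and endpoints of the pieces are fixed, every choice of the $\gamma'$ and $\gamma''$ comes from a path $\gamma$. So multiplication defines morphisms from tensor products of objects of $\caP_{r-1}$ to the collision of $\Pi_k(C;p,q)$. Finitely many of them are jointly surjective.
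\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $V$ be any good unipotent variation of MHS. By Proposition \ref{locsys}, there are a limit $L$ and a surjection of local systems $L\to V$. By the theorem of the fixed part \cite{HZ}, the global flat sections of a good unipotent variation form a constant subvariation. Apply this to $H=H^0(S_n,L^\vee\otimes V)$. Evaluation $H\otimes L\to V$ is then a morphism of variations, and it is onto. This proves the first assertion.

Conditions (1), (2) and (3) all say that $V\in\caL_n$, by Proposition \ref{tannaka}. They imply (4) by Lemma \ref{cusp}, and (4) implies (5).

Assume (5). At the given cusp, the limit MHS of $L$ lies in $\caZ$ by Lemma \ref{cusp}, and so that of $L^\vee\otimes V$ does too. It contains $H$, so $H\in\caZ$. The generators of $\caZ$, viewed as constant variations, lie in $\caL_n$ by Proposition \ref{quot}. Hence $H$, then $H\otimes L$, and finally $V$ lie in $\caL_n$.
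\end{proof}

\begin{rem}
For $n\ge2$, ``direct summand'' cannot be added to the list in Theorem \ref{C}. On a limit, let $\nu$ multiply $f_I$ by the number of $j\in I$ with $w_j\in\{a_0,a_1\}$. By \eqref{res}, $[\nu,N_{01}]=N_{01}$ and $[\nu,N_{23}]=0$. Composing $\nu$ with the inclusion and the projection gives an operator with the same two properties on any direct summand. But the rank two variation of $\log\big((a_0-a_1)(a_2-a_3)\big)$ has $N_{01}=N_{23}\ne0$. It satisfies (4), because its limits at the cusps are split.
\end{rem}

\subsection{Some open problems}

Our results leave two questions about $V_\bfm$ open.

\begin{prob}
(1) Find the least depth of a limit having $V_\bfm$ as a quotient. By Theorem \ref{B} it lies between $K$ and $(n+1)(2^K-1)$.

(2) By Theorem \ref{C}, some Tate twist of $V_\bfm$ is always a subvariation of a limit. For which $\bfm$ is some Tate twist a direct summand?
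\end{prob}

\end{document}
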